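\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}} \def\R{\mathbb{R}} \def\T{\mathbb{T}}
\def\PP{\mathbb{P}} \def\EE{\mathbb{E}} \def\QQ{\mathbb{Q}}
\def\ii{\mathrm{i}} \def\eps{\varepsilon}
\def\cA{\mathcal{A}} \def\cB{\mathcal{B}} \def\cD{\mathcal{D}} \def\cE{\mathcal{E}}
\def\cG{\mathcal{G}} \def\cH{\mathcal{H}} \def\cJ{\mathcal{J}} \def\cL{\mathcal{L}}
\def\cM{\mathcal{M}} \def\cR{\mathcal{R}} \def\cS{\mathcal{S}} \def\cW{\mathcal{W}}
\DeclareMathOperator{\sign}{sign} \DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Ent}{Ent} \DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The Number of Permutations \\ with a Given Writhe}
\author{Claude}
\date{Autonomous unpublished manuscript}

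\begin{document}

\maketitle

\begin{abstract}
Even-Zohar found the limit of each fixed moment of the writhe of a random permutation in $S_{2n+1}$, and deduced a non-Gaussian limit law. We determine the probability of every possible value of the writhe, from $-n^2$ to $n^2$, up to a uniform factor $1+o(1)$. The exponent is given explicitly by complete elliptic integrals.

This yields a local limit theorem, sharp large deviations, and the asymptotics of moments of growing order. In particular, Even-Zohar's formula for the $k$th moment remains valid exactly when $k=o(\sqrt n)$. The results apply equally to the framing of a random knot in the Petaluma model.
\end{abstract}

\section{Introduction}

Let $N=2n+1$, and regard a permutation $\pi\in S_N$ as a function $\Z_N\to\{0,\dots,2n\}$. Its \emph{writhe} is
$$ w(\pi)\;=\;\sum_{i\in\Z_N}\sum_{r=1}^n\sign\bigl(\pi(i+r)-\pi(i)\bigr). $$
This is an integer between $-n^2$ and $n^2$, of the same parity as $n$. It was introduced by Even-Zohar~\cite{EZ} as a circular analogue of the inversion number. When $\pi$ is uniformly random, $w=w(\pi)$ is the framing number of a random framed knot in the Petaluma model of~\cite{EHLN1}.

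The main theorem of~\cite{EZ} states that $\EE[w^k]/n^k$ tends to an explicit limit $\mu_k$ for each fixed $k$. Consequently $w/n$ converges in distribution to a variable $W$ with moments $\mu_k$. It has a density $f_W$, and
$$ \EE\bigl[e^{sW}\bigr]\;=\;\prod_{q=1}^\infty\sec\frac{2s}{\pi q}\qquad\qquad |s|<\pi^2/4 . $$
Janson~\cite{Jan} gave another proof of the limit law, and extended it to cyclic $U$-statistics of order two. These theorems concern intervals of length proportional to $n$, at distance $O(n)$ from the origin. Here we find the probability of each single value, over the whole range.

Let $K$ and $E$ be the complete elliptic integrals $\int_0^{\pi/2}(1-m\sin^2t)^{\mp1/2}dt$. Define a function $I$ parametrically by
\begin{equation}\label{rate}
x\;=\;\frac{(2-m)K-2E}{KE^2},\qquad\qquad I(x)\;=\;\frac{(2-m)K}{E}-2+\log\frac{K\sqrt{1-m}}{E}.
\end{equation}
We will see that $m\mapsto x$ is an increasing bijection of $[0,1)$, that $I$ is strictly convex, and that $I(x)=\frac{\pi^2}{8}x+\frac{\pi^4}{256}x^2+O(x^3)$ near zero.

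\begin{thm}\label{main}
Let $j=j(n)$ satisfy $|j|\le n^2$ and $j\equiv n\pmod 2$. Put $x=4|j|/N^2$ and $d=(n^2-|j|)/2$, and let $n\to\infty$.
\begin{enumerate}
\item If $d\ge N^2/\log^2N$, then
$$ \PP[w=j]\;\sim\;\frac4N\,f_W\!\left(\frac{2j}{N}\right)A(x)\,\exp\left(-N\Bigl(I(x)-\frac{\pi^2}{8}x\Bigr)\right). $$
Here $A$ is the positive continuous function on $[0,1)$, with $A(0)=1$, defined by the determinant in~\eqref{amp}.
\item If $d=o(N^2/\log N)$, then
$$ \PP[w=j]\;\sim\;\frac{1}{(N-1)!}\binom{N+d-1}{d}. $$
\end{enumerate}
\end{thm}

The two ranges overlap, so no value of $j$ is left out. Since the sequence $j(n)$ is arbitrary, the relative errors are uniform. In particular, we can say how far the limit density describes the writhe, and what replaces it further out.

\begin{cor}\label{local}
For $j$ as above, $\PP[w=j]\sim\frac2n f_W(j/n)$ if and only if $j=o(n^{3/2})$. For fixed $x\in(0,1)$,
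$$ \frac1N\log\PP\bigl[w\ge xn^2\bigr]\;\xrightarrow{\;n\to\infty\;}\;-I(x). $$
\end{cor}

Theorem~\ref{main} may be summed against any nonnegative weights. It therefore determines every even moment asymptotically, however fast its order grows. For orders up to a multiple of $n$ the sum evaluates as follows.

\begin{cor}\label{moments}
Let $k=k(n)=O(n)$ be positive and even, and define $x$ by $xI'(x)=k/N$. Then
$$ \frac{\EE[w^k]}{\mu_k\,(N/2)^k}\;\sim\;\frac{A(x)}{\sqrt{1+xI''(x)/I'(x)}}\left(\frac{\pi^2}{8I'(x)}\right)^{k+1}e^{k-NI(x)}. $$
If $k=o(n^{2/3})$ this reads $\EE[w^k]\sim\mu_kn^ke^{-k^2/8n}$. Among all sequences of even $k$, the relation $\EE[w^k]\sim\mu_kn^k$ holds if and only if $k=o(\sqrt n)$.
\end{cor}

Sharp large deviations are known for the descent number and the major index~\cite{BBFR}, which have explicit generating functions. We know of no such formula for the writhe. The large deviation principle for permutons~\cite{KKRW,BDMW} reduces the exponent to an entropy optimization, but does not solve it, and leaves a factor $e^{o(N)}$ undetermined. For the inversion number, Starr~\cite{Sta} solved the corresponding problem by means of Liouville's equation. For the writhe we show that the optimizers form a circle of elliptic traveling waves. Our analysis around them follows the pattern of Laplace's method with a manifold of maxima, as in Bolthausen's work~\cite{Bol}. The additional task is to keep control as $x\to0$, where the circle shrinks to a point, and as $x\to1$, where the waves become singular.

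Section~\ref{section-smooth} reduces single values to short intervals. Section~\ref{section-var} solves the variational problem, with a stability estimate. The second part of Theorem~\ref{main} is proved in Section~\ref{section-edge} using affine permutations, and the first part in Sections~\ref{section-gauss} and~\ref{section-proof}. The corollaries follow in Section~\ref{section-moments}. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $N$ is large.

\section{Smoothness of the Distribution}\label{section-smooth}

\subsection{Independent Heights}

On $\T=\R/\Z$, let $\alpha(t)=\sign t$ and $\chi(t)=1-4|t|$ for $|t|<\frac12$, and let $\beta(t)=1-2t$ for $0<t<1$. We take $\alpha$ and $\beta$ to vanish at their jumps, and $\chi$ to be continuous. The nonzero Fourier coefficients are
$$ \hat\alpha(p)=\frac{2}{\pi\ii p},\quad \hat\chi(p)=\frac{4}{\pi^2p^2}\quad(p\text{ odd}),\qquad\qquad \hat\beta(q)=\frac1{\pi\ii q}\quad(q\ne0). $$
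In particular,
\begin{equation}\label{chi}
\int\alpha(s)\beta(s-t)\,ds\;=\;\tfrac12\chi(t).
\end{equation}

A \emph{tournament} on a finite set $U$ is given by signs $\alpha_{il}=-\alpha_{li}$ for $i\ne l$. Let $\delta_i=\sum_{l\ne i}\alpha_{il}$. Order $U$ at random by independent uniform \emph{heights} $y_i\in[0,1)$. Since $\sign t=\beta(t)+2t$ for $|t|<1$,
\begin{equation}\label{wU}
w_U\;:=\;\sum_{i<l}\alpha_{il}\sign(y_l-y_i)\;=\;\sum_{i<l}\alpha_{il}\beta(y_l-y_i)-2\sum_i\delta_iy_i .
\end{equation}
The terms on the right are uncorrelated, so $w_U$ has mean zero and variance
\begin{equation}\label{var}
\sigma_U^2\;=\;\frac13\binom{|U|}{2}+\frac13\sum_i\delta_i^2 .
\end{equation}
The writhe is the case $U=\Z_N$ and $\alpha_{il}=\alpha(\frac{l-i}N)$, in which all $\delta_i$ vanish. Thus, as in~\cite[Section 3.4]{EZ}, for any distinct heights
\begin{equation}\label{ab}
w\;=\;\sum_{i<l}\alpha\Bigl(\frac{l-i}{N}\Bigr)\beta(y_l-y_i).
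\end{equation}
From now on the heights are viewed in $\T$. Rotating all of them does not change $w$.

We use the following case of an inequality of Gin\'e, Lata{\l}a and Zinn~\cite[Theorem 3.3]{GLZ}, combined with decoupling~\cite{PM}. Let $t_1,\dots,t_N$ be independent. Let the kernels $r_{il}(t_i,t_l)=r_{li}(t_l,t_i)$ be bounded by $8$ and have mean zero in each variable separately. Suppose that $\sum_{l\ne i}\EE[r_{il}(t,t_l)^2]\le\eps^2N$ for all $i$ and $t$, where $\eps\le1$. Then
\begin{equation}\label{glz}
\PP\Bigl[\,\Bigl|\sum_{i<l}r_{il}(t_i,t_l)\Bigr|\ge\rho\Bigr]\;\le\;Ce^{-c\rho/\eps N}\qquad\text{for }0\le\rho\le\eps^2N^2 .
\end{equation}
Indeed, their bound implies the exponent $c\min\{\rho/\eps N,\,(\rho^2/\eps^2N)^{1/3},\,\rho^{1/2}\}$, and in this range the first term is the smallest.

\subsection{Shuffling Blocks}

Write $\cM_U(\zeta)=\EE[e^{\zeta w_U}]$. In this subsection $\zeta=s+\ii\theta$ with $|s|\le1$ and $|\theta|\le\pi/2$.

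\begin{lemma}\label{tour}
For every tournament with $\sigma_U|\zeta|\ge1$, we have $|\cM_U(\zeta)|\le e^{-c\theta^2/|\zeta|^2}\cM_U(s)$.
\end{lemma}

\begin{proof}
Apply \eqref{glz} and Hoeffding's inequality to the two parts of~\eqref{wU}. This gives $\EE[e^{c|w_U|/\sigma_U}]\le C$. Hence there is $c_*\in(0,1]$ such that, in the disk $\sigma_U|\zeta|\le4c_*$, the function $\log\cM_U$ is analytic and its second derivative has real part at least $\sigma_U^2/2$. In this disk $|\cM_U(\zeta)|\le e^{-\sigma_U^2\theta^2/4}\cM_U(s)$.

We prove the lemma by induction on $|U|$, under the weaker assumption $\sigma_U|\zeta|\ge c_*$. The case $\sigma_U|\zeta|\le4c_*$ has just been settled. If $|U|=2$, then $|\zeta|\ge c_*$ and $|\cM_U(\zeta)|^2=\cosh^2s-\sin^2\theta$, which suffices. Otherwise we condition on the lowest vertex:
$$ \cM_U(\zeta)\;=\;\frac1{|U|}\sum_ie^{\zeta\delta_i}\cM_{U\setminus i}(\zeta). $$
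Deleting $i$ changes each other $\delta_l$ by one, and $|\delta_i|<|U|$. So \eqref{var} gives $\sigma_U^2\le11\sigma_{U\setminus i}^2$ for $|U|\ge3$. Thus every $U\setminus i$ satisfies the assumption, and the bound passes to $U$ with the same constant.
\end{proof}

Cut the list of vertices, sorted by height, into consecutive \emph{blocks} of prescribed sizes. Given the blocks as sets, the pairs from different blocks contribute a fixed amount $w_0$. The blocks $U$ contribute independent variables $w_U$. So each block with $\sigma_U|\zeta|\ge1$ gains the factor in Lemma~\ref{tour}. This extends the use of swaps of adjacent heights in~\cite{EHLN2}.

\begin{lemma}\label{decay}
\begin{enumerate}
\item If $|s|\le|\theta|$, then $|\EE[e^{\zeta w}]|\le Ce^{-cN|\theta|}\,\EE[e^{sw}]$.
\item If $s\ge1/N$ and $x=4j/N^2\ge N^{-1/20}$, there is an event $\cG\supseteq\{w\ge3j/4\}$, depending only on $N$ and $j$, such that
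$$ \bigl|\EE[e^{\zeta w};\cG]\bigr|\;\le\;\exp\bigl(-cN^{1/5}\theta^2/|\zeta|^2\bigr)\,\EE[e^{sw}]. $$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{var}, $\sigma_U\ge|U|/4$ when $|U|\ge2$. Blocks of size $\lceil4/|\theta|\rceil$ give the first part.

For the second, use blocks of size $b=\lceil N^{3/4}\rceil$, the last possibly smaller. Then $|w-w_0|\le Nb\le j/4$, and we take $\cG=\{w_0\ge j/2\}$. For a block $U$ let $F_U(a)=\sum_{l\in U}\alpha(l/N-a)$ and $\Phi_U=\max_a|F_U(a)|\le b$. Clearly $w_0\le N\sum_U\Phi_U$, so $\sum_U\Phi_U\ge xN/8$ on $\cG$. There are at most $2N/b$ blocks. Hence at least $xN/16b\ge cN^{1/5}$ of them have $\Phi_U\ge xb/32\ge cN^{7/10}$.

Since $F_U(a+\frac12)=-F_U(a)$, the function $F_U$ passes from $\Phi_U$ to $-\Phi_U$ along a half circle. There it jumps by $\pm2$ once for each $i\in U$, at $i/N$ or its antipode. These points are distinct because $N$ is odd. The middle value of the jump is $\pm\delta_i$, computed within $U$. Therefore $\Phi_U-1,\Phi_U-3,\dots,1-\Phi_U$ all occur among these values, and $\sum_{i\in U}\delta_i^2\ge(\Phi_U^3-\Phi_U)/3$. The blocks found above thus have $\sigma_U\ge N$, and Lemma~\ref{tour} applies to each of them.
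\end{proof}

\subsection{From Intervals to Points}

In the next lemma all parameters depend on $N$, and $\hat\nu(\lambda)=\int e^{\ii\lambda y}d\nu(y)$.

\begin{lemma}\label{sample}
Let $\nu$ be a positive measure on $\ell\Z$ of mass at most $\Gamma$. Let $0<\lambda_0\le\pi/2\ell$ and $\rho\to\infty$. Suppose that $|\hat\nu(\lambda)|\le Ce^{-c\rho}\Gamma$ for $\lambda_0\le|\lambda|\le\pi/\ell$. Suppose also that $\nu(\cJ)\sim a|\cJ|$ uniformly over half-open intervals $\cJ\subseteq[-\rho/\lambda_0,\rho/\lambda_0]$ of length $1/\rho\lambda_0$. Then
$$ \nu(\{0\})\;=\;(1+o(1))\,a\ell+O\bigl(\Gamma e^{-\sqrt\rho}\bigr). $$
\end{lemma}

\begin{proof}
Fix $\Psi$ whose Fourier transform is an even Gevrey bump function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, so that $|\Psi(y)|+|\Psi'(y)|\le Ce^{-2\sqrt{|y|}}$. By Fourier inversion,
$$ \nu(\{0\})\;=\;\frac{\ell}{2\pi}\int_{-\pi/\ell}^{\pi/\ell}\hat\nu(\lambda)\,d\lambda\;=\;\ell\int\lambda_0\Psi(\lambda_0y)\,d\nu(y)+O(\Gamma e^{-c\rho}). $$
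The region $|y|>\rho/2\lambda_0$ contributes $O(\Gamma e^{-\sqrt\rho})$. Cover the rest by intervals $\cJ$. Up to $o(a\ell)$, they contribute $a\ell$ times a Riemann sum of mesh $1/\rho$ for $\int\Psi=1$.
\end{proof}

\section{The Variational Problem}\label{section-var}

For probability densities we write $\Ent(f)=\int f\log f$ and $\Ent(f|g)=\int f\log(f/g)$. Recall Pinsker's inequality $\|f-g\|_1^2\le2\Ent(f|g)$. For $f$ on $\T$, put $f^-(t)=\frac12(f(t)-f(t+\frac12))$ and
$$ B(f)\;=\;\frac4{\pi^2}\sum_{q\ne0}\frac{|\hat f(q)|^2}{q^2}. $$
The forms $B(f)$ and $B(f^-)$ are those behind the Watson and Ajne tests of circular statistics.

\subsection{Elliptic Functions}

For $m\in[0,1)$ let $\eta=\sqrt{1-m}$, and set
$$ \kappa=\frac{KE}{2},\qquad u(t)=\log\frac{\dn^2(2Kt)}{\eta},\qquad h(t)=\frac{e^{u(t)}}{\int e^u}=\frac KE\dn^2(2Kt). $$
At $m=0$ we have $h=1$ and $\kappa=\kappa_0:=\pi^2/8$. \emph{The notation $F\lesssim G$ means $F\le C\kappa^CG$.}

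We use standard facts from~\cite[Chapters 19 and 22]{NIST}. The identities $\dn(t+K)=\eta/\dn t$, $(\dn')^2=(1-\dn^2)(\dn^2-\eta^2)$ and $\int_0^K\dn^2=E$ give $u^-=u$ and
\begin{equation}\label{ode}
-u''=16K^2\eta\sinh u=32\kappa h^-,\qquad\text{that is,}\qquad u=2\kappa\,\chi*h .
\end{equation}
With $x$ and $I$ as in~\eqref{rate}, they also give
\begin{equation}\label{ids}
\int u'^2=64\kappa^2x,\qquad B(h^-)=x,\qquad\int hu=2\kappa x,\qquad\Ent(h)=I(x).
\end{equation}
For $m>0$, Jensen's inequality shows $E/\eta K=\int e^u>1$. Hence
\begin{equation}\label{mono}
\frac{d\kappa}{dm}=\frac{E^2-\eta^2K^2}{4m\eta^2}>0,\qquad\qquad\frac{dx}{dm}=\frac{Kx}{mE}+\frac1{\kappa^2}\frac{d\kappa}{dm}>0 .
\end{equation}
As $m\to1$, $K=\log(4/\eta)+o(1)$ and $E=1+O(\eta^2K)$, so $\kappa(1-x)\to1$ and $I(x)\to\infty$. As $m\to0$,
$$ \kappa=\kappa_0\Bigl(1+\frac{m^2}{32}\Bigr)+O(m^3),\qquad x=\frac{m^2}{2\pi^2}+O(m^3),\qquad h=1+\frac m2\cos2\pi t+O(m^2), $$
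the last in $C^1$. The substitution $m\mapsto-m/(1-m)$ takes $(K,E)$ to $(\eta K,E/\eta)$ and fixes $\kappa$ and $x$. So both are even analytic functions of $m/(2-m)$. Thus $\kappa$ is analytic in $x$ also at zero, with
\begin{equation}\label{taylor}
\kappa\;=\;\kappa_0+\tfrac12\kappa_0^2x+O(x^2).
\end{equation}

Let $z=\hat h(1)$, which is positive for $m>0$ because $h$ is even and decreases on $[0,\frac12]$. Let $\tau_1$ and $\tau_2$ be the standard deviations of $u(t)$ and $\sin2\pi t$ under the density $h$. Then
\begin{equation}\label{bounds}
h\le2\kappa,\qquad|u|+|u'|+|h'|\lesssim\sqrt x,\qquad c\sqrt x\le z\le C\sqrt x,\qquad\tau_1\ge c\sqrt x,\qquad\tau_2\gtrsim1 .
\end{equation}
The first bound holds since $E\ge1$, and it implies the last. The others follow from the expansions above for small $m$. For the remaining $m$ they follow from \eqref{ode}, continuity, and the fact that the density of $2Kt$ tends to $\frac12\operatorname{sech}^2$ as $m\to1$.

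\subsection{Densities on the Circle}

For $v\in H^1(\T)$ and any $\kappa>0$, let $h_v=e^v/\int e^v$ and
$$ J_\kappa(v)\;=\;\frac1{64\kappa}\int v'^2-\frac12\log\int e^v-\frac12\log\int e^{-v},\qquad\qquad\Lambda(\kappa)=-\min J_\kappa . $$
The minimum exists, as $J_\kappa$ is weakly lower semicontinuous and coercive modulo constants.

Normalize a critical point by $\int e^v=\int e^{-v}$. It then solves $-v''=32\kappa\sinh v/\int e^v$. A nonconstant solution of such an equation is determined by its maximum, up to an affine change of~$t$. By~\eqref{ode}, it is therefore $u(lt+\phi)$ for some parameter $m>0$ and integer $l\ge1$ with $\kappa=l^2KE/2$. Replacing $l$ by $1$ decreases $J_\kappa$, and constants are unstable when $\kappa>\kappa_0$. We conclude that $\Lambda=0$ for $\kappa\le\kappa_0$, and that for $\kappa=KE/2>\kappa_0$ the normalized minimizers are the translates of $u$. By \eqref{ids}, and differentiating the minimum in $\kappa$,
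\begin{equation}\label{legendre}
\Lambda(\kappa)=\kappa x-I(x),\qquad\Lambda'(\kappa)=x,\qquad I'(x)=\kappa .
\end{equation}
In particular $\Lambda$ is convex and $I$ is strictly convex. From here on $m$, $x$ and $\kappa$ correspond to one another.

Let $f_+$ and $f_-$ be bounded probability densities, let $f=\frac12(f_+-f_-)$, and solve $-v''=32\kappa f$ with $\int v=0$. Then $\int fv=2\kappa B(f)$ and $\int v'^2=64\kappa^2B(f)$, so
\begin{equation}\label{dual}
\frac{\Ent(f_+)+\Ent(f_-)}2-\kappa B(f)+\Lambda\;=\;\frac{\Ent(f_+|h_v)+\Ent(f_-|h_{-v})}2+J_\kappa(v)+\Lambda\;\ge\;0 .
\end{equation}
We need a quantitative version when $f_-$ is the antipodal image of $f_+$.

\begin{lemma}\label{stab1}
Fix $m_0>0$, on which the constants may depend. For $m\ge m_0$ and every bounded probability density $f$ on $\T$,
$$ \min_\phi\|f-h(\cdot-\phi)\|_1^2\;\lesssim\;\cD_1(f)\;:=\;\Ent(f)-\kappa B(f^-)+\Lambda . $$
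\end{lemma}

\begin{proof}
Let $\cA=\{v\in H^1:v^-=v\}$. By \eqref{dual}, $\cD_1(f)=\Ent(f|h_v)+J_\kappa(v)+\Lambda$ for some $v\in\cA$. Since $\|h_v-h\|_1\le2\min(1,\|v-u\|_\infty)$, it suffices to prove
\begin{equation}\label{Jstab}
J_\kappa(v)+\Lambda\;\gtrsim\;\min\bigl\{1,\ \min_\phi\|v-u(\cdot-\phi)\|_\infty^2\bigr\}\qquad\text{for }v\in\cA .
\end{equation}

\emph{The linearized equation.} The Hessian of $J_\kappa$ on $\cA$ at $u$ is
$$ Q(v)=\frac{\langle\cL v,v\rangle}{32\kappa}+\Bigl(\int vh\Bigr)^2,\qquad\qquad\cL=-\frac{d^2}{dt^2}-16K^2\eta\cosh u . $$
Direct differentiation shows that $u'$ and $\sinh(u/2)$ are eigenfunctions of $\cL$, with eigenvalues $0$ and $-4K^2(1-\eta)^2$. Suppose $v=u'\psi$ is supported in $(0,\frac14)$, where $|u'|$ increases. Then $\langle\cL v,v\rangle=\int u'^2\psi'^2$, and
$$ v(t)^2\;\le\;\frac{u'(t)^2}4\int_t^{1/4}\psi'^2\;\le\;\frac14\langle\cL v,v\rangle . $$
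By symmetry and density, $\cL\ge16$ on the subspace $v(0)=v(\frac14)=0$ of $\cA$, which has codimension two. So all other eigenvalues on $\cA$ are at least $16$, and $\|\cL v\|_2\ge c\|v\|_2$ for $v\perp u'$.

\emph{The Hessian.} The function $(\eps,\kappa')\mapsto J_{\kappa'}(u+\eps v)+\Lambda(\kappa')$ is nonnegative and vanishes at $(0,\kappa)$. Its Hessian determinant there is nonnegative. Since $\int u'v'=32\kappa\int vh$, this says
$$ \Bigl(\int vh\Bigr)^2\;\le\;\kappa^2\Bigl(\frac{2x}\kappa+\frac{dx}{d\kappa}\Bigr)Q(v)\;\lesssim\;Q(v), $$
where the last step uses~\eqref{mono}. The function $u'$ lies in the kernel of $Q$. Let $\lambda\ge0$ be the least eigenvalue of $Q$ orthogonal to $u'$, with unit eigenfunction $v$. Then $\cL v=32\kappa(\lambda v-h^-\int vh)$, so $c\le\|\cL v\|_2\lesssim\lambda+\sqrt\lambda$, and $\lambda\gtrsim1$. Together with $Q(v)\ge\|v'\|_2^2/32\kappa-2\kappa\|v\|_2^2$, this gives $Q(v)\gtrsim\|v'\|_2^2$ for all $v\perp u'$ in $\cA$.

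\emph{The global bound.} The cubic Taylor remainder of $J_\kappa(u+v)$ is at most $C\|v\|_\infty^3\le C\|v\|_2\|v'\|_2^2$. Expanding at the nearest translate of $u$, we obtain \eqref{Jstab} for functions within some $L^2$ distance $\rho\gtrsim1$ of these translates. The functions at distance at least $\rho$ form a weakly closed subset of $\cA$, on which $J_\kappa$ attains a minimum. If this happens at distance exactly $\rho$, then $J_\kappa+\Lambda\gtrsim1$ on the subset. Otherwise it happens at a critical point in $\cA$, which by symmetry is critical in $H^1$. This point is either zero or has $l\ge2$. In both cases its value is at least $-\Lambda(\kappa/4)\ge-\Lambda(\kappa)/4$, so $J_\kappa+\Lambda\ge\frac34\Lambda\ge c$.
\end{proof}

\subsection{Densities on the Torus}

In view of \eqref{ab}, the continuous counterpart of $4w/N^2$ is the quadratic form
\begin{equation}\label{X}
X(g)\;=\;2\iint\alpha(a'-a)\beta(b'-b)\,g(a,b)g(a',b')\;=\;-\frac4{\pi^2}\sum_{p\text{ odd},\,q\ne0}\frac{|\hat g(p,q)|^2}{pq}
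\end{equation}
on functions $g$ on $\T^2$. Its bilinear form satisfies $|X(f,g)|\le2\|f\|_1\|g\|_1$. We call $g$ \emph{admissible} if it is a bounded probability density with uniform first marginal, and a \emph{permuton} if the second marginal is uniform too. Put
$$ g_\phi(a,b)=h(b-a-\phi),\qquad Z_b(g)=\int g(a,b)e^{2\pi\ii(b-a)}da,\qquad Z(g)=\int Z_b(g)\,db . $$
Then $X(g_\phi)=x$ and $Z(g_\phi)=ze^{2\pi\ii\phi}$. By \eqref{chi} and \eqref{ode}, $2\kappa X(g_0,f)=\int f(a,b)u(b-a)$. Hence
\begin{equation}\label{deficit}
\cD(g)\;:=\;\Ent(g)-\kappa X(g)+\Lambda\;=\;\Ent(g|g_0)-\kappa X(g-g_0).
\end{equation}

The problem reduces to the circle through the identity $-\frac2{pq}=\frac1{p^2}+\frac1{q^2}-(\frac1p+\frac1q)^2$. For a permuton $g$, it turns \eqref{X} into
\begin{equation}\label{split}
X(g)\;=\;\frac12\int B\bigl(g(\cdot,b)^-\bigr)db+\frac12\int B\Bigl(\frac{g(a,\cdot)-g(a+\frac12,\cdot)}2\Bigr)da-S(g),
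\end{equation}
where $S(g)=\frac2{\pi^2}\sum(\frac1p+\frac1q)^2|\hat g(p,q)|^2$, summed as in~\eqref{X}. The terms with $p=1$ show that
\begin{equation}\label{slack}
\int|Z_b(g)-Z(g)|^2db\;\le\;CS(g).
\end{equation}

For $x>0$ let $\omega(y)=\min(y^2/x,|y|)$. This penalty makes the next estimate uniform as $x\to0$.

\begin{prop}\label{stab}
For $m>0$ and admissible $g$, we have $\cD(g)\ge0$ and
$$ \|g-g_0\|_1^2\;\lesssim\;\cD(g)+\omega\bigl(X(g)-x\bigr)+\dist\bigl(Z(g),[0,\infty)\bigr)^2 . $$
\end{prop}

\begin{proof}
By \eqref{bounds},
\begin{equation}\label{shift}
\|h(\cdot-\phi)-h(\cdot-\phi')\|_1\;\lesssim\;|ze^{2\pi\ii\phi}-ze^{2\pi\ii\phi'}| .
\end{equation}
Also $|Z(g)-ze^{2\pi\ii\phi}|\le\|g-g_\phi\|_1$ and $|ze^{2\pi\ii\phi}-z|\le2\dist(ze^{2\pi\ii\phi},[0,\infty))$. So it is enough to prove $\cD\ge0$ and
\begin{equation}\label{orbit}
\min_\phi\|g-g_\phi\|_1^2\;\lesssim\;\cD(g)+\omega\bigl(X(g)-x\bigr).
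\end{equation}

\emph{Permutons.} For a permuton, \eqref{split} and \eqref{dual} give
$$ \cD(g)\;\ge\;\frac12\int\cD_1\bigl(g(\cdot,b)\bigr)db+\kappa S(g)\;\ge\;0 . $$
Let $m\ge m_0$, and let $ze^{2\pi\ii\phi}$ be a point of modulus $z$ nearest to $Z(g)$. For each $b$, Lemma~\ref{stab1} approximates $g(\cdot,b)$ by some $g_{\phi'}(\cdot,b)$. Then $ze^{2\pi\ii\phi'}$ approximates $Z_b(g)$ at least as well, and $|ze^{2\pi\ii\phi'}-ze^{2\pi\ii\phi}|\le2|ze^{2\pi\ii\phi'}-Z(g)|$. By \eqref{shift},
$$ \|g(\cdot,b)-g_\phi(\cdot,b)\|_1^2\;\lesssim\;\cD_1\bigl(g(\cdot,b)\bigr)+|Z_b(g)-Z(g)|^2 . $$
Integrating and using \eqref{slack}, we get $\|g-g_\phi\|_1^2\lesssim\cD(g)$.

\emph{Other marginals.} By continuity we may assume $g$ is bounded away from zero. Let $F$ be the distribution function of its second marginal on $[0,1]$. Write $g(a,b)=\tilde g(a,F(b))F'(b)$ with $\tilde g$ a permuton. For admissible densities, $\beta$ may be replaced by $\sign$ in \eqref{X}, as in \eqref{wU}. So $X(g)=X(\tilde g)$, and $\cD(g)=\cD(\tilde g)+\Ent(F')\ge0$. Moreover,
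$$ \|g-g_\phi\|_1\;\le\;\|\tilde g-g_\phi\|_1+(\|h\|_\infty+\|h'\|_\infty)\|F'-1\|_1 . $$
Pinsker's inequality now proves \eqref{orbit} for $m\ge m_0$, for any fixed $m_0$.

\emph{Small $m$.} If \eqref{orbit} fails, there is a sequence of admissible $g$, with $m\to0$, such that
$$ \cD(g)+\omega(X(g)-x)=o(\eps^2),\qquad\text{where } f=g-g_0,\quad\eps=\|f\|_1>0 . $$
By translating in $b$ we may assume $Z(g)\ge0$. We have $X(g)\to0$, hence $\Ent(g)\to0$ and $\eps\to0$. By \eqref{deficit}, $\Ent(g|g_0)=\kappa X(f)+o(\eps^2)=O(\eps^2)$. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to $\{|f|\le\sqrt\eps\}$. Since $g_0\to1$ uniformly, the expansion of $(1+t)\log(1+t)-t$ gives
$$ \Ent(g|g_0)\;\ge\;\bigl(\tfrac12-o(1)\bigr)\|f_1\|_2^2+c\sqrt\eps\,\|f_2\|_1 . $$
Thus $\|f_1\|_2=O(\eps)$, $\|f_2\|_1=o(\eps)$, and $\|f_1\|_2^2\le2\kappa_0X(f_1)+o(\eps^2)$. The form $2\kappa_0X$ has eigenvalue $1$ at the frequencies $\pm(1,-1)$, and eigenvalues at most $\frac12$ elsewhere. Hence, in $L^1$,
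$$ f=2Z(f)\cos2\pi(b-a)+o(\eps),\qquad\qquad g_0=1+2z\cos2\pi(b-a)+o(z). $$
In particular $|Z(f)|\ge c\eps$, and
$$ X(g)-x\;=\;\frac8{\pi^2}Z(f)\bigl(z+Z(g)\bigr)+o\bigl(\eps(z+\eps)\bigr). $$
As $z+Z(g)\ge\max(z,|Z(f)|)$, we obtain $|X(g)-x|\ge c\eps(\sqrt x+\eps)$. So $\omega(X(g)-x)\ge c\eps^2$, a contradiction.
\end{proof}

\section{Near the Extreme Values}\label{section-edge}

We prove the second part of Theorem~\ref{main}. Since $w$ is symmetrically distributed, we assume $j\ge0$ in the rest of the paper. Let $d=o(N^2/\log N)$ and $q=(d+1)/(N+d)$. In this section, a quantity is \emph{negligible} if it is smaller than every power of $1/N$. Thus $q^{cN}$ is negligible for every $c>0$.

Let $\xi$ be a sum of $N$ independent geometric variables, so that $\PP[\xi=r]=(1-q)^Nq^r\binom{N+r-1}r$. Its mean is at most $N^2$, and $d$ is a mode. Hence $\PP[\xi=d]\ge cN^{-2}$. Put $d(\pi)=(n^2-w(\pi))/2$. It suffices to prove that
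\begin{equation}\label{edge}
q^d\,\#\{\pi:d(\pi)=d\}\;=\;N(1-q)^{-N}\bigl(\PP[\xi=d]+\text{negligible}\bigr).
\end{equation}

\subsection{Affine Permutations}

An \emph{affine permutation} is a bijection $f$ of $\Z$ with $f(i+N)=f(i)+N$ and $\sum_{i=1}^N(f(i)-i)=0$. Let $c_i=\#\{l>i:f(l)<f(i)\}$ and $c_i'=\#\{l<i:f(l)>f(i)\}$. Then $f(i)-i=c_i-c_i'$, and the \emph{length} of $f$ is $\ell(f)=c_1+\dots+c_N$. The map $f\mapsto(c_1,\dots,c_N)$ is a bijection onto the nonnegative integer vectors with at least one zero entry~\cite{BB}.

Give $f$ the weight $q^{\ell(f)}$. The $c_i$ are then independent geometric variables, conditioned on an event of probability $1-q^N$. The same holds for the $c_i'$, by the symmetry $f(i)\mapsto-f(-i)$. Call $f$ \emph{tame} if any two of the displacements $f(i)-i$ differ by less than $N/2$. This holds if all $c_i,c_i'<N/4$. So the others carry a negligible fraction of the weight.

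Call $\pi\in S_N$ tame if $\pi\equiv f+r\pmod N$ for a tame $f$ and some $0\le r<N$. The pair $(f,r)$ is then unique. Indeed, the difference of two such lifts takes values in $N\Z$ and oscillates by less than $N$, so it is constant.

For tame $f$, all inversions are at distance at most $n$, and $|f(i+r)-f(i)|<N$ for $1\le r\le n$. Since $\beta(t)=1-2t-2\cdot\mathbf 1_{t<0}$ for $0<|t|<1$, formula \eqref{ab} with heights $\pi(i)/N$ gives
$$ w(\pi)\;=\;Nn-2\sum_{r=1}^nr-2\ell(f)\;=\;n^2-2\ell(f). $$
Thus $d(\pi)=\ell(f)$. This proves \eqref{edge} with only tame $\pi$ counted, and shows that their total weight $\sum q^{d(\pi)}$ is at most $N(1-q)^{-N}$. The next lemma completes the proof.

\subsection{The Remaining Permutations}

\begin{lemma}
The permutations that are not tame contribute a negligible fraction of $\sum_\pi q^{d(\pi)}$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. The whole sum is at least $1$, and the terms with $d(\pi)>\eps N^2$ contribute at most $N!\,q^{\eps N^2}$, which is negligible.

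Suppose $d(\pi)\le\eps N^2$. Let $g$ be the permuton with density $N$ on the $N$ squares of side $1/N$ that represent $\pi$. Then $X(g)=4w/N^2+O(1/N)\ge1-9\eps$. Each value of $B$ in \eqref{split} is at most $1$, being $16$ times the variance of a primitive that oscillates by at most $\frac12$. So $S(g)\le9\eps$. Since $|Z_b(g)|=1-o(1)$ for every $b$, \eqref{slack} gives $|Z(g)|\ge1-C\sqrt\eps$. Therefore, with $t_l=(\pi(l)-l)/N\in\T$, there is $\phi$ such that the average of $\dist(t_l,\phi)$ is at most $C\eps^{1/4}$.

Keep the heights $y_l=\pi(l)/N$ for $l\ne i$, and let $y_i=i/N+t$. For small enough $\eps$, the terms of \eqref{ab} that involve $i$ sum to
$$ \sum_{l\ne i}\alpha\Bigl(\frac{l-i}N\Bigr)\beta\Bigl(\frac{l-i}N+t_l-t\Bigr)\;=\;\frac N2\chi(t-\phi)\pm\frac N{20}, $$
uniformly in $i$ and $t$. This follows from \eqref{chi}, since for most $l$ the point $t_l$ is close to $\phi$ and the argument of $\beta$ is far from its jump.

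If $\pi$ is not tame, then $\dist(t_i,\phi)\ge\frac14$ for some $i$, and so $\chi(t_i-\phi)\le0$. Move $y_i$ to an unoccupied point within $1/N$ of $i/N+\phi$. The new order is a permutation $\pi'$ with $d(\pi')\le d(\pi)-N/6$. Each $\pi'$ arises from at most $N^2$ permutations $\pi$. So these $\pi$ contribute a fraction of at most $N^2q^{N/6}$.
\end{proof}

\section{Gaussian Approximation}\label{section-gauss}

In this section and the next, estimates involving $N$ are uniform for $\kappa\le\log^3N$. So $\lesssim$ hides at most a power of $\log N$.

\subsection{Change of Measure}

For $\xi=(a,b)\in\T^2$ we write $t=b-a$. Let $\xi_i=(i/N,y_i)$ and $t_i=y_i-i/N$. Under $\PP$ the $t_i$ are independent and uniform. Let $\QQ$ be the law under which they are independent with density $h$. Then
\begin{equation}\label{RN}
\frac{d\PP}{d\QQ}=e^{-NI(x)-L},\qquad\qquad L=\sum_i\bigl(u(t_i)-2\kappa x\bigr).
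\end{equation}
Let $\gamma(\xi,\xi')=\alpha(a'-a)\beta(b'-b)$. A superscript $\circ$ denotes the centering of a kernel in $t$ and in $t'$ with respect to $h$, keeping $a$ and $a'$ fixed. Put
$$ H=\frac{4\kappa w}N-\kappa Nx,\qquad V=\frac{4\kappa}N\sum_{i<l}\gamma^\circ(\xi_i,\xi_l),\qquad Z=\frac1N\sum_ie^{2\pi\ii t_i}. $$

\begin{lemma}\label{hoeff}
$|H-L-V|\lesssim1/N$.
\end{lemma}

\begin{proof}
Let $\psi=\beta*h$ and $F(s)=\psi(s-t_i)+\psi(s+t_i)$. Then $F(0)=0$, and $|F'|,|F''|\lesssim1$ since $\psi'=2h-2$. By the midpoint rule, \eqref{chi} and \eqref{ode},
$$ \ell_i\;:=\;\sum_{l\ne i}\EE_\QQ[\gamma(\xi_i,\xi_l)\mid t_i]\;=\;\sum_{r=1}^nF(r/N) $$
differs by $\lesssim1/N$ from $N\int_0^{1/2}F=Nu(t_i)/4\kappa$. Substitute this in the decomposition $w=\sum_{i<l}\gamma^\circ(\xi_i,\xi_l)+\sum_i(\ell_i-\frac12\EE_\QQ\ell_i)$.
\end{proof}

\subsection{The Determinant}

Let $\cH$ be the space of real $v\in L^2(g_0)$ with $\int v(a,b)g_0(a,b)\,db=0$ for almost all $a$. Let $T$ be the operator on $\cH$ with kernel $4\kappa\gamma^\circ$. Then $\langle v,Tv\rangle=2\kappa X(g_0v)$ and $\|T\|_{\rm HS}\le4\kappa$. The functions
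$$ e_1=\frac{u(t)-2\kappa x}{\tau_1},\qquad\qquad e_2=\frac{\sin2\pi t}{\tau_2} $$
are orthonormal in $\cH$, and $|e_1|,|e_2|\lesssim1$. Let $P_0$ be the projection onto their orthogonal complement, $T_0=P_0TP_0$, and $T_{pq}=\langle e_p,Te_q\rangle$. Write $\det_2(1-T_0)=\prod(1-\lambda)e^\lambda$, over the eigenvalues of $T_0$. We define
\begin{equation}\label{amp}
\Theta(x)\;=\;\frac{e^{-(T_{11}+T_{22})/2}}{\sqrt{\det_2(1-T_0)}},\qquad\qquad A(x)\;=\;\frac\kappa{\kappa_0}\cdot\frac z{\tau_1\tau_2}\cdot\frac{\Theta(x)}{\Theta(0)}.
\end{equation}
At $m=0$ we use the limiting values $e_1=\sqrt2\cos2\pi t$ and $z/\tau_1\tau_2=1$.

\begin{lemma}\label{gap}
Every eigenvalue $\lambda$ of $T_0$ satisfies $1-\lambda\gtrsim1$. The function $A$ is positive and continuous on $[0,1)$, and $A(0)=1$.
\end{lemma}

\begin{proof}
For $m=0$, \eqref{X} gives $T_0\le\frac12$. For $m>0$, take a bounded $v=P_0v$ and apply Proposition~\ref{stab} to $g=g_0(1+\eps v)$ as $\eps\to0$. We have $X(g)-x=O(\eps^2)$ since $v\perp e_1$, and $Z(g)>0$ since $v\perp e_2$. By \eqref{deficit},
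$$ \langle v,Tv\rangle\;\le\;4\kappa\|g_0v\|_1^2\;\lesssim\;\|v\|^2-\langle v,Tv\rangle . $$
This proves the first claim. Multiplication by $\sqrt{g_0}$ carries $T$, $e_1$ and $e_2$ to $L^2(\T^2)$. There they depend continuously on $m\in[0,1)$, with $T$ in the Hilbert--Schmidt norm, in which $\det_2$ is continuous.
\end{proof}

Let $G$ be an isonormal Gaussian process on $\cH$. For a self-adjoint Hilbert--Schmidt operator $T'$ with eigenpairs $(\lambda_r,v_r)$, let $\cW(T')=\frac12\sum\lambda_r(G(v_r)^2-1)$. This is linear in $T'$, and its tails are bounded by $Ce^{-c\rho/\|T'\|_{\rm HS}}$. With $G_p=G(e_p)$ and $G_p'=G(P_0Te_p)$,
\begin{equation}\label{V0}
\cW(T)=V_0+\sum_pG_pG_p'+\frac12\sum_{p,q}T_{pq}G_pG_q,\qquad V_0=\cW(T_0)-\frac{T_{11}+T_{22}}2 .
\end{equation}
The pair $(G_1,G_2)$ is independent of $(V_0,G_1',G_2')$, and $\EE[e^{V_0}]=\Theta(x)$. Lemma~\ref{gap} and the product formula for $\det_2$ show that, for some $\vartheta\gtrsim1$,
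\begin{equation}\label{V0int}
|\log\Theta(x)|\lesssim1,\qquad\qquad\log\EE\bigl[e^{(1+\vartheta)V_0}\bigr]\lesssim1 .
\end{equation}

When $m=0$, the nonzero eigenvalues of $T$ are the numbers $-1/pq$ from \eqref{X}. So $\cW(T)$ has the law of $\frac{\pi^2}4W$, by the series in~\cite[Section 5.3]{EZ}. Moreover $\cW(T)=V_0+\frac12(G_1^2+G_2^2)$, and the last term is a standard exponential variable. Hence the density $\varrho$ of $\frac{\pi^2}4W$ satisfies
\begin{equation}\label{rho}
e^y\varrho(y)\;=\;\EE\bigl[e^{V_0};V_0\le y\bigr].
\end{equation}
This function is continuous and positive, and it increases to $\Theta(0)$.

\subsection{Cells}

Let $\log^{C_0}N\le M\le N^{1/100}$, with $C_0$ a large constant. Divide the $t$-circle into $M$ equal arcs. Divide the $a$-circle into $M$ half-open arcs of length at most $2/M$, with endpoints in $\frac1N\Z$. Their products are the \emph{cells}. Let $\bar\gamma$ be the $g_0\otimes g_0$ average of $\gamma$ over pairs of cells. The compression $\bar T$ of $T$ to the functions in $\cH$ that are constant on cells has kernel $4\kappa\bar\gamma^\circ$.

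Let $g$ be the density that is proportional to $g_0$ on each cell, and gives each cell the fraction of the points $\xi_i$ that lie in it. It is admissible. Put
$$ Y=\sqrt N\Bigl(\frac g{g_0}-1\Bigr),\qquad\bar L=N\int(g-g_0)u(t),\qquad\bar V=\tfrac12\langle Y,TY\rangle=\kappa NX(g-g_0). $$
The norm of $Y$ in $L^1(g_0)$ is $\|Y\|_1=\sqrt N\|g-g_0\|_1$. We have $\bar V=\frac{2\kappa}N\sum_{i,l}\bar\gamma^\circ(\xi_i,\xi_l)$. Removing the diagonal gives
\begin{equation}\label{VR}
V=\bar V-\tfrac12\tr\bar T+O\bigl(\kappa\|g-g_0\|_1\bigr)+R,\qquad R=\frac{4\kappa}N\sum_{i<l}(\gamma-\bar\gamma)^\circ(\xi_i,\xi_l),
\end{equation}
where $|\tr\bar T|\le16\kappa$.

Let $\cE$ be the event that every arc of length $N^{-1/2}$ contains at most $2\sqrt N$ heights. Since $\frac1N\sum_ih(y-i/N)=1+o(1)$ uniformly in $y$, Chernoff's bound gives $\QQ[\cE^c]\le e^{-c\sqrt N}$. We collect the errors in
$$ \cR\;=\;|R|+\frac{(L-\bar L)^2}{Nx}+N|Z-Z(g)|^2, $$
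omitting the middle term if $m=0$.

\begin{lemma}\label{rem}
$\EE_\QQ\bigl[\exp(M^{1/3}\cR);\cE\bigr]\le C$.
\end{lemma}

\begin{proof}
The kernel $r=\gamma-\bar\gamma$ is bounded by $2$. It is $O(1/M)$ unless $a'-a$ is within $C/M$ of $0$ or $\frac12$, or $b'-b$ is within $C/M$ of $0$. Since $h\le2\kappa$, the kernel $r^\circ$ satisfies the assumptions of \eqref{glz} with $\eps^2=C\kappa/M$. On $\cE$ we also have $|\sum_{i<l}r^\circ(\xi_i,\xi_l)|\le\eps^2N^2$, if $C$ is large. So for all $\rho$,
$$ \QQ[\,|R|\ge\rho,\ \cE\,]\;\le\;C\exp\bigl(-c\rho\sqrt M/\kappa^{3/2}\bigr). $$
Each of $(L-\bar L)/\sqrt x$ and $N(Z-Z(g))$ is a sum of $N$ independent centered terms of size $\lesssim1/M$, by \eqref{bounds}. By Hoeffding's inequality, the other two terms of $\cR$ have tails at most $C\exp(-c\rho M^2/\kappa^C)$. The lemma follows when $C_0$ is large.
\end{proof}

We apply this twice, with different choices of $M$. For the first we need Zaitsev's coupling~\cite{Zai}, in the form~\cite[(1.1)]{BM}. A sum of independent centered vectors in $\R^p$, each of norm at most $b$, can be coupled with a centered Gaussian of the same covariance so that their distance exceeds a given $\rho$ with probability at most $Cp^2\exp(-c\rho/p^2b)$.

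\begin{lemma}\label{couple}
There is a constant $c_1\in(0,\frac1{100})$, and a coupling of $\QQ$ with $G$, such that with probability at least $1-\exp(-N^{c_1})$,
$$ |V-\cW(T)|\le N^{-c_1}\qquad\text{and}\qquad\Bigl|\frac1{\sqrt N}\sum_ie_p(t_i)-G_p\Bigr|\le N^{-0.49}\quad(p=1,2). $$
\end{lemma}

\begin{proof}
Take $M=\lceil N^{1/1000}\rceil$. Consider the $M^2+2$ functions $v\in\cH$ consisting of $e_1$, $e_2$ and the centered indicators of the cells. The covariance matrix of the sums $N^{-1/2}\sum_iv(\xi_i)$ is exactly the Gram matrix of these functions. Zaitsev's coupling, with $b\lesssim1$ and $\rho=N^{1/100}$, makes the vector of these sums $N^{-0.49}$-close to the vector of the $G(v)$. This fails with probability at most $\exp(-N^c)$, as do the estimates that follow.

Let $\bar G$ be the projection of $G$ to the functions constant on cells. Then $\|Y-\bar G\|_1\le MN^{-0.49}$, and $\|\bar G\|_1\le M^3$ by the Gaussian tail bound. Since $|\langle v,Tv'\rangle|\le4\kappa\|v\|_1\|v'\|_1$, formula \eqref{VR} becomes $V=\cW(\bar T)+R+O(N^{-0.4})$. Lemma~\ref{rem} gives $|R|\le M^{-1/4}$. The description of $r$ in its proof gives $\|T-\bar T\|_{\rm HS}^2\lesssim1/M$, so also $|\cW(T-\bar T)|\le M^{-1/4}$.
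\end{proof}

The second application shows that the weight $e^V$ cannot make such rare events significant. Put $c_0=c_1/10$.

\begin{lemma}\label{integr}
Suppose $Nx\ge N^{c_0}$, and let $\Omega=\cE\cap\{|H|\le\sqrt{Nx}\}\cap\{|\arg Z|\le1/z\sqrt N\}$. For some $\vartheta\gtrsim1$,
$$ \EE_\QQ\bigl[e^{(1+\vartheta)V};\Omega\bigr]\;\le\;\exp(\log^CN). $$
\end{lemma}

\begin{proof}
We apply Proposition~\ref{stab} to $g$, on the event $\Omega$. By Lemma~\ref{hoeff} and \eqref{VR},
$$ \kappa N\bigl(X(g)-x\bigr)\;=\;\bar L+\bar V\;=\;H-(L-\bar L)-R+O(\kappa). $$
So $N\omega(X(g)-x)\lesssim1+\cR$. Next, $|Z|\le z+\|g-g_0\|_1+|Z-Z(g)|$, and therefore
$$ N\dist\bigl(Z(g),[0,\infty)\bigr)^2\;\le\;C(1+\cR)+\frac{C\|Y\|_1^2}{z^2N}. $$
As $z^2N\ge cN^{c_0}$, the last term is absorbed by the left side of Proposition~\ref{stab}. With $\cS=N\Ent(g|g_0)$, identity \eqref{deficit} yields
$$ \bar V\;\le\;2\kappa\|Y\|_1^2\;\lesssim\;\cS-\bar V+1+\cR . $$
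Thus $\bar V\le(1-2\vartheta)(\cS+1+\cR)$ for some $\vartheta\gtrsim1$ with $\vartheta<\frac12$. By \eqref{VR},
$$ (1+\vartheta)V\;\le\;(1-\vartheta)\cS+4\cR+C\kappa . $$
Each possible value of $g$ has $\QQ$-probability at most $e^{-\cS}$. Indeed, on that event $e^{\cS}$ is the likelihood ratio for sampling each $y_i$ from $g(i/N,\cdot)$. There are at most $(N+1)^{M^2}$ values, so $\EE_\QQ[e^\cS]\le(N+1)^{M^2}$. Take $M$ to be a power of $\log N$ with $M^{1/3}\ge4/\vartheta$. H\"older's inequality and Lemma~\ref{rem} complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{section-proof}

It remains to prove the first part.

\subsection{The Center}

Let $0\le j\le N^{1+c_0}$. Here $A(x)\to1$ and $N(I(x)-\kappa_0x)\to0$, so the claim is
\begin{equation}\label{center}
\PP[w=j]\;\sim\;\frac4Nf_W\Bigl(\frac{2j}N\Bigr)\;=\;\frac{\pi^2}N\,a,\qquad\qquad a=\varrho\Bigl(\frac{\pi^2j}{2N}\Bigr).
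\end{equation}
We use Lemma~\ref{couple} with $m=0$, so that $\QQ=\PP$ and $V=\pi^2w/2N$. Let $\nu$ be the law of $\pi^2(w-j)/2N$. By \eqref{rho}, $a\ge c\exp(-5N^{c_0})$, and $\varrho(y+o(1))\sim\varrho(y)$ uniformly for $y\ge0$. Hence $\nu(\cJ)\sim a|\cJ|$ for intervals of length $N^{-3c_1/4}$ within $N^{-c_1/4}$ of zero. By the first part of Lemma~\ref{decay} with $s=0$, Lemma~\ref{sample} applies with $\ell=\pi^2/N$, $\lambda_0=N^{c_1/2}$, $\rho=N^{c_1/4}$ and $\Gamma=1$. Its error term is $o(a\ell)$ since $c_0<c_1/8$. This proves \eqref{center}.

\subsection{Short Intervals}

Now let $j\ge N^{1+c_0}$, and choose $m$ to match $x=4j/N^2$. By \eqref{rho} and \eqref{amp}, the claim is
\begin{equation}\label{bulk}
\PP[w=j]\;\sim\;\frac{8\kappa}N\,a\,e^{-NI(x)},\qquad\qquad a=\frac{z\,\Theta(x)}{\tau_1\tau_2}.
\end{equation}
Note that $|\log a|\lesssim1$, by \eqref{bounds} and \eqref{V0int}. We have $H=4\kappa(w-j)/N$. Define
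$$ \nu(\cJ)\;=\;e^{NI(x)}\,\EE\bigl[e^H;H\in\cJ\bigr], $$
a measure on $\frac{8\kappa}N\Z$ with $\nu(\{0\})=e^{NI(x)}\PP[w=j]$. Let $\iota=c_0/20$. Put $\Delta=1$ if $x<N^{-1/20}$, and $\Delta=N^{1/20}$ otherwise.

\begin{prop}\label{window}
Suppose $j\ge N^{1+c_0}$ and $d\ge N^2/\log^3N$. Then $\nu(\cJ)\sim a|\cJ|$, uniformly over intervals $\cJ\subseteq[-\Delta,\Delta]$ of length $\Delta N^{-\iota/2}$.
\end{prop}

\begin{proof}
Since $1-x\ge8d/N^2$ and $\kappa(1-x)\to1$ as $x\to1$, we have $\kappa\le\log^3N$. Put
$$ \sigma=\tau_1\sqrt N,\qquad\delta=N^{-2\iota},\qquad\eps=\frac{\delta\tau_2}{z\sqrt N}. $$
By \eqref{bounds}, both $\sigma$ and $z\sqrt N$ are at least $c\Delta N^{10\iota}$.

We first remove the rotational symmetry. Under $\PP$, the event $\cE$ depends only on the set of heights, so it is independent of $w$. Rotating all heights preserves $w$ and $\cE$, and rotates $Z$. By \eqref{RN} and Lemma~\ref{hoeff},
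\begin{equation}\label{gauge}
\nu(\cJ)\;\sim\;\frac\pi\eps\,\EE_\QQ\bigl[e^V;\Omega'\bigr],\qquad\Omega'=\cE\cap\{H\in\cJ\}\cap\{|\arg Z|\le\eps\}\subseteq\Omega .
\end{equation}

Let $\cB_0$ be the event $|V_0|,|G_1'|,|G_2'|\le N^\iota$. Let $\cB$ be the event that $\cB_0$, $\cE$ and the estimates of Lemma~\ref{couple} hold, and that $|G_1|\le N^\iota$ and $\sqrt N|\operatorname{Re}Z-z|\le N^\iota$. Its complement has probability at most $\exp(-N^c)$. By H\"older's inequality, Lemma~\ref{integr} and \eqref{V0int},
\begin{equation}\label{rare}
\EE\bigl[e^V;\Omega\setminus\cB\bigr]+\EE\bigl[e^{V_0};\cB^c\bigr]\;\le\;\exp(-N^c).
\end{equation}

We now work on $\cB$. The condition $|\arg Z|\le\eps$ lies between two conditions of the form $|G_2|\le(1\pm o(1))\delta$. Suppose that $|G_2|\le2\delta$. Then $|\cW(T)|\le N^{3\iota}$ by \eqref{V0}. Also
$$ |L-\sigma G_1|\;\le\;\sigma N^{-0.49}\;\lesssim\;\sqrt x\,N^{1/100}, $$
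which is $o(|\cJ|)$ for either value of $\Delta$. So $H=\sigma G_1+\cW(T)+o(|\cJ|)$. If either $H$ or $\sigma G_1+V_0$ lies in $[-2\Delta,2\Delta]$, it follows that $|G_1|\le N^{-3\iota}$. In that case \eqref{V0} improves to $\cW(T)=V_0+O(N^{-\iota})$, and
$$ V=V_0+o(1),\qquad\qquad H=\sigma G_1+V_0+o(|\cJ|). $$
Thus, within $\cB$, the event $\Omega'$ lies between two events
$$ \bigl\{\sigma G_1+V_0\in\cJ^\pm,\ \ |G_2|\le(1\pm o(1))\delta\bigr\}, $$
where $\cJ^-\subseteq\cJ\subseteq\cJ^+$ are deterministic intervals of length $\sim|\cJ|$.

By \eqref{rare}, we may compute the expectation of $e^{V_0}$ over these two events on $\cB_0$ instead of $\cB$. Integrate first over the independent variables $G_1$ and $G_2$, which are confined to $o(1)$-neighborhoods of zero. This gives
$$ \EE_\QQ\bigl[e^V;\Omega'\bigr]\;=\;(1+o(1))\,\frac{|\cJ|}{\sigma\sqrt{2\pi}}\cdot\frac{2\delta}{\sqrt{2\pi}}\cdot\Theta(x)+O\bigl(e^{-N^c}\bigr). $$
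The last term is of smaller order by \eqref{V0int}. Substitution in \eqref{gauge} proves the proposition.
\end{proof}

\subsection{Single Values}

\begin{lemma}\label{mass}
For $\kappa_0\le\kappa\le\log^2N$, we have $\EE[e^{4\kappa w/N}]\le\exp(N\Lambda(\kappa)+\log^CN)$.
\end{lemma}

\begin{proof}
We bound the contribution of each value $j'$. The negative ones contribute at most $1$ in total, and $\Lambda\ge0$. For $j'\ge0$, define $x'$ and $d'$ as in Theorem~\ref{main}.

If $d'\ge N^2/\log^3N$, then $\PP[w=j']\le\exp(-NI(x')+\log^CN)$. This follows from \eqref{center}, or from Proposition~\ref{window} with $0\in\cJ$. By \eqref{legendre} and convexity, $\kappa x'-I(x')\le\Lambda(\kappa)$.

Otherwise, the second part of Theorem~\ref{main} gives $\PP[w=j']\le(C/\log^3N)^N$. Since $I(x)=\Ent(h)\le\log2\kappa$, we have $\kappa x'-\Lambda(\kappa)\le\kappa(1-x)+I(x)\le C+\log\kappa$. So such a value contributes at most $e^{N\Lambda(\kappa)}(C/\log N)^N$.
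\end{proof}

Finally, let $j\ge N^{1+c_0}$ and $d\ge N^2/\log^2N$, so that $\kappa\le\log^2N$. By Lemma~\ref{mass}, the mass of $\nu$ is at most $\Gamma=\exp(\log^CN)$. We apply Lemma~\ref{sample} with
$$ \ell=8\kappa/N,\qquad\rho=N^{\iota/4},\qquad\lambda_0=\rho/\Delta . $$
Its hypothesis on intervals is Proposition~\ref{window}. For the hypothesis on $\hat\nu$, use Lemma~\ref{decay} with $s=4\kappa/N$ and $\theta=\lambda s$.
\begin{itemize}
\item If $\Delta=1$, then $|\theta|\ge s$ and $N|\theta|\ge\rho$, and the first part applies.
\item If $\Delta=N^{1/20}$, we restrict the expectation that defines $\nu$ to the event $\cG$ of the second part. This does not change $\nu$ on $[-\Delta,\Delta]$. The exponent is $cN^{1/5}\lambda^2/(1+\lambda^2)\ge c\rho$.
\end{itemize}
In both cases $\nu(\{0\})=(1+o(1))a\ell+O(\Gamma e^{-\sqrt\rho})\sim a\ell$. This is \eqref{bulk}, and Theorem~\ref{main} is proved.\hfill\qed

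\section{Tails and Moments}\label{section-moments}

By \eqref{taylor}, \eqref{legendre} and strict convexity,
\begin{equation}\label{Iexp}
I(x)-\kappa_0x\ge cx^2\ \text{ on }[0,1),\qquad\qquad I(x)-\kappa_0x=\tfrac14\kappa_0^2x^2+O(x^3)\ \text{ near }0 .
\end{equation}

\subsection{Proof of Corollary~\ref{local}}

For fixed $x$, Theorem~\ref{main} gives the lower bound on $\PP[w\ge xn^2]$. Markov's inequality and Lemma~\ref{mass} give the upper bound.

Now let $x=4|j|/N^2$. For $x\le1-\eps$, Theorem~\ref{main} and \eqref{rho} show that the ratio of $\PP[w=j]$ to $\frac2nf_W(j/n)$ is
$$ (1+o(1))\,A(x)\exp\bigl(O(x)-N(I(x)-\kappa_0x)\bigr). $$
By \eqref{Iexp}, this tends to $1$ exactly when $Nx^2\to0$. For $x>1-\eps$ with $\eps$ small the ratio tends to zero, by the tail bound, because $I(1-\eps)$ is large while $f_W(j/n)\ge e^{-CN}$.\hfill\qed

\subsection{Proof of Corollary~\ref{moments}}

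For bounded $k$ the formula is the theorem of~\cite{EZ}, so assume $k\to\infty$. Write $x_k$ for the solution of $x\kappa=k/N$. It is of order $k/N$ and bounded away from $1$. It maximizes $\psi(x)=k\log x-NI(x)$, and $\psi(x_k)\ge-CN$.

In the sum $\EE[w^k]=2\sum_{j>0}j^k\,\PP[w=j]$, the values $x=4j/N^2$ have spacing $8/N^2$. Those with $x>1-\eps$ may be discarded for small $\eps$, by Corollary~\ref{local}. For the others, Theorem~\ref{main} and \eqref{rho} give
$$ \PP[w=j]\;\le\;(1+o(1))\,\frac{\pi^2\Theta(0)}NA(x)e^{-NI(x)}, $$
with asymptotic equality when $Nx\to\infty$. Since $\psi''\le-k/x^2$, the sum is concentrated on a window of width of order $x_k/\sqrt k$ around $x_k$. This is much larger than the spacing. Laplace's method yields
$$ \EE[w^k]\;\sim\;\frac{\pi^2\Theta(0)N}4A(x_k)\Bigl(\frac{N^2}4\Bigr)^ke^{\psi(x_k)}\sqrt{\frac{2\pi}{k/x_k^2+NI''(x_k)}} . $$
By \eqref{rho}, $\mu_k\sim2\Theta(0)\,k!\,(4/\pi^2)^k$. Stirling's formula and $k=Nx_kI'(x_k)$ now give the stated ratio.

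Its exponential part is $\exp\bigl(k\log(\kappa_0/\kappa)+k-NI(x_k)\bigr)$. By \eqref{taylor} and \eqref{Iexp}, the exponent is $-k^2/4N+O(k^3/N^2)$. Since $(N/2n)^k=e^{O(k/N)}$, this proves the formula for $k=o(n^{2/3})$. The inequality $\log r\le r-1$ bounds the same exponent by $-N(I(x_k)-\kappa_0x_k)\le-ck^2/N$. So for $k=O(n)$ we have $\EE[w^k]\sim\mu_kn^k$ exactly when $k=o(\sqrt n)$. If $k\ge Cn$ with $C$ large, then $\EE[w^k]\le n^{2k}=o(\mu_kn^k)$.\hfill\qed

\subsection{Remark}

The proof of the first part of Lemma~\ref{decay} works for every tournament on $N$ vertices. By Fourier inversion, no value of $w_U$ has probability above $C/N$. Theorem~\ref{main} shows that this order is attained.

We have no closed form for the determinant in \eqref{amp}. At zero, the pole of $\EE[e^{sW}]$ at $\pi^2/4$ and \eqref{rho} give $\Theta(0)=\frac2\pi\prod_{q\ge2}\sec\frac\pi{2q}$. Since $\cL$ is a Lam\'e operator, it seems plausible that $\Theta(x)$ has a similar product formula for every~$x$.

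\end{document}
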